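# Asymptotic optimality of sliding blocks estimators of rare events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drees and Neblung (2021) proved that a sliding blocks statistic of an absolutely regular time series is asymptotically normal, with a variance not exceeding that of its disjoint blocks counterpart. We extend this comparison from one competitor to all estimators. The limit law of every regular estimator is that of the sliding blocks estimator convolved with independent noise, and no estimator has a smaller local asymptotic minimax risk. Neither a Markov structure nor regular variation is assumed, and the block length may tend to infinity. The proof rests on a construction of least favorable perturbations which are exactly stationary and again mixing. As an application, the common variance of the blocks and runs estimators of the extremal index is identified as an information bound.

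*Keywords:* absolute regularity, convolution theorem, extremal index, local asymptotic minimax bound, sliding blocks.

## 1. Introduction

Many parameters of the extremal dependence of a stationary time series are limits of standardized expectations of a function of the block
$$Y_{n,t}:=(X_{n,t},\dots,X_{n,t+s_n-1}).$$
Here $X_{n,t}$ is an observation divided by a high threshold, and possibly set to 0 if it is not extreme. The extremal index, the cluster size distribution and the extremogram are of this kind. Such expectations are usually estimated by an average over disjoint blocks or over all sliding blocks.

For estimators based on block maxima, Robert et al. (2009), Bücher and Segers (2018) and Zou et al. (2021) found that sliding blocks reduce the variance. In the peaks over threshold setting, Drees and Neblung (2021), henceforth DN, extended the limit theory of Drees and Rootzén (2010) to sliding blocks. They proved that the sliding blocks variance is at most the disjoint blocks variance (DN, Theorems 2.5 and 2.6). Cissokho and Kulik (2021, 2022) then showed that sliding blocks, disjoint blocks and runs estimators have equal variances for a large class of cluster functionals of regularly varying series. Chen and Kulik (2023) expanded the difference between the two blocks statistics. All these results compare a few given estimators. They leave open whether weighted blocks, a combination of block lengths or some nonlinear procedure can do better.

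Our first goal is to answer this question. We prove a convolution theorem and a local asymptotic minimax theorem whose bounds are attained by the sliding blocks estimator. Our second goal is to locate the familiar competitors relative to this bound. The disjoint blocks estimator turns out to be regular, so its error is the sliding blocks error plus asymptotically independent Gaussian noise.

The closest optimality results known to us concern empirical estimators for Markov chains (Penev, 1991; Greenwood and Wefelmeyer, 1995) and Gibbs fields (see Janžura, 2014). There the function is fixed, and one perturbs a transition kernel or a potential. A general mixing array has no such object. Moreover, simply tilting the law of the sample destroys stationarity, without which the parameter is not defined. The main work thus lies in constructing suitable perturbations. Once they are available, the classical theory of Hájek and Le Cam applies.

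Section 2 contains the main results, and Subsection 2.1 their consequences for disjoint blocks. Section 3 treats the extremal index. The perturbations are constructed in Appendix A, and the proofs are given in Appendix B.

We write $|\cdot|$ for the Euclidean norm and $\|\nu\|:=\sup_B|\nu(B)|$ for a finite signed measure $\nu$. Intervals consist of integers. A law on $\mathcal X^n$ is *stationary* if its first $n-1$ and its last $n-1$ coordinates have the same distribution. By $dQ/dP$ we mean the density of the absolutely continuous part of $Q$.

## 2. Efficiency of sliding blocks statistics

For each $n$, let $(X_{n,t})_{t\in\mathbb Z}$ be a stationary sequence in a measurable space $\mathcal X$. We observe $X_{n,1},\dots,X_{n,n}$, whose law is denoted by $P_n$. These variables may be the complete rescaled data, so competing estimators are not restricted to the exceedances. Let $\beta_{n,j}$ be the $\|\cdot\|$-distance between the joint law of $(X_{n,t})_{t\le0}$ and $(X_{n,t})_{t>j}$ and the product of their laws. Unlike DN, we take the rows to be two-sided, as they are whenever they derive from a stationary time series.

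All normalizing constants are absorbed into a measurable function $f_n:\mathcal X^{s_n}\to\mathbb R^p$ with $E|f_n(Y_{n,1})|^2<\infty$. For a stationary law $Q$, the parameter and its sliding blocks estimator are
$$\mu_n(Q):=nE_Qf_n(Y_{n,1}),\qquad \hat\mu_n^s:=\frac n{n-s_n+1}\sum_{t=1}^{n-s_n+1}f_n(Y_{n,t}).$$
Put
$$\zeta_{n,t}:=f_n(Y_{n,t})-Ef_n(Y_{n,t}),\qquad S_{n,j}:=\sum_{t=1}^j\zeta_{n,t},\qquad Z_n:=S_{n,n-s_n+1}.$$
The statistic in Subsection 2.1 of DN corresponds to $f_n=g/(\sqrt{nv_n}\,s_na_n)$, where $v_n:=P\{X_{n,1}\ne0\}$ and $a_n$ is a normalizing constant. In that case $\mu_n(P_n)=\sqrt{nv_n}\,\xi_n$ with $\xi_n:=Eg(Y_{n,1})/(s_nv_na_n)$. Errors in $\mu_n$ are thus standardized errors in $\xi_n$.

We use the following conditions.

**(A)** The integers $l_n,r_n$ satisfy $s_n\le l_n=o(r_n)$ and $m_n:=n/r_n\to\infty$.

**(MX)** $m_n\beta_{n,l_n-s_n}\to0$.

**(C)** $\max_{j\le r_n}|m_n\mathrm{Cov}(S_{n,j})-(j/r_n)\Sigma|\to0$ for some, possibly singular, matrix $\Sigma$.

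**(L)** $\max_{j\le r_n}m_nE[|S_{n,j}|^21_{\{|S_{n,j}|>x\}}]\to0$ for all $x>0$.

**(R)** Either $s_n\sup|f_n|=O(1)$, or there are measurable sets $\mathcal X_n\subset\mathcal X$ such that $f_n=0$ on $\mathcal X_n^{s_n}$ and $P\{Y_{n,1}\in\mathcal X_n^{s_n}\}\to1$.

The second alternative in (R) admits unbounded functions. It holds if $f_n$ vanishes at the null vector and $s_nv_n\to0$. Conditions (C) and (L) can be checked as follows.

**Lemma 2.1.** *Assume (A), (MX) and $m_n\mathrm{Cov}(S_{n,r_n})\to\Sigma$. Let $A_n:=\sum_{t=1}^{r_n}|f_n(Y_{n,t})|$. If $m_nEA_n^2=O(1)$ and $m_nE[A_n^21_{\{A_n>x\}}]\to0$ for all $x>0$, then (C) and (L) hold.*

In particular, all five conditions follow from the hypotheses of DN's central limit theorem (their Theorem 2.1) for two-sided rows. In their notation, let $f_n$ consist of finitely many functions $g/(\sqrt{p_n}b_n(g))$. Their hypotheses then give (A), (MX), the convergence of the covariances, $m_nEA_n^2=O(1)$ and $r_n\sup|f_n|\to0$.

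Our first result shows that $Z_n$ is the score of a family of stationary laws through $P_n$.

**Theorem 2.2.** *Assume (A), (MX), (C), (L) and (R). Then $Z_n\xrightarrow{w}\mathcal N(0,\Sigma)$. Moreover, there are stationary laws $Q_{n,h}$ on $\mathcal X^n$, $h\in\mathbb R^p$, with $Q_{n,0}=P_n$, and sequences $l_n\le l_n'=o(r_n)$ and $\varepsilon_n\to0$, such that the following holds for every $h$.*

*(i) $\log(dQ_{n,h}/dP_n)=h^\top Z_n-\frac12h^\top\Sigma h+o_{P_n}(1)$.*

*(ii) $\mu_n(Q_{n,h})-\mu_n(P_n)\to\Sigma h$.*

*(iii) Under $Q_{n,h}$, the $\beta$-mixing coefficient of the sample at lag $l_n'-s_n$ is $O(\varepsilon_n)$. Uniformly over events $B$ determined by the first $2r_n$ coordinates,*
$$|Q_{n,h}(B)-P_n(B)|\le o(1)P_n(B)+O(\varepsilon_n).$$

*If $s_n\sup|f_n|=O(1)$ and*
$$m_n^3\beta_{n,l_n-s_n}\to0,\tag{2.1}$$
*then one can take $\varepsilon_n=o(1/m_n)$.*

For geometrically mixing series, (2.1) holds with a suitable $l_n$ as soon as $s_n+\log n=o(r_n)$.

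Under (2.1), the perturbations do not leave the model of DN. If $P_n$ satisfies the hypotheses of their Theorem 2.1, then so does $Q_{n,h}$, with $l_n'$ in place of $l_n$ and the same $r_n$, normalization and $\Sigma$. Indeed, apart from stationarity and mixing, the law enters these hypotheses only through expectations of uniformly bounded functions $\chi$ of $2r_n$ consecutive observations. For $\chi\ge0$, part (iii) gives $E_{Q_{n,h}}\chi=(1+o(1))E\chi+o(1/m_n)$. Without (2.1) we obtain mixing of $Q_{n,h}$, but not the rate in (MX). Condition (2.1) is not needed below.

To cover ratio estimators, consider $\kappa_n(Q):=\varphi_n(\mu_n(Q))$ and $\hat\kappa_n^s:=\varphi_n(\hat\mu_n^s)$, where $\varphi_n:\mathbb R^p\to\mathbb R^{p'}$ is measurable and satisfies:

**(F)** For some matrix $D$, one has $\varphi_n(\mu_n(P_n)+x)-\varphi_n(\mu_n(P_n))\to Dx$ uniformly on bounded sets.

For the self-normalized estimators of DN, add the coordinate $1_{\{x_1\ne0\}}/\sqrt{nv_n}$ to $f_n$ and let $\varphi_n(y)=\sqrt{nv_n}\,y_1/y_2$. If $nv_n\to\infty$ and $\xi_n\to\xi$, then (F) holds with $D=(1,-\xi)$.

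An estimator $T_n$ is any measurable function of the sample. It is *regular* if, under $Q_{n,h}$, the error $T_n-\kappa_n(Q_{n,h})$ has a weak limit that does not depend on $h$. This is required only along the family of Theorem 2.2. A loss function $\ell\ge0$ is *subconvex* if its sublevel sets are closed, convex and symmetric.

**Theorem 2.3.** *Assume (A), (MX), (C), (L), (R) and (F), and let $\mathcal N^s:=\mathcal N(0,D\Sigma D^\top)$.*

*(i) The sliding blocks estimator $\hat\kappa_n^s$ is regular with limit law $\mathcal N^s$.*

*(ii) For every regular estimator $T_n$ there is a law $\nu$ such that, under $P_n$,*
$$\big(\hat\kappa_n^s-\kappa_n(P_n),\ T_n-\hat\kappa_n^s\big)\xrightarrow{w}\mathcal N^s\otimes\nu.$$
*Hence $T_n$ has the limit law $\mathcal N^s*\nu$. This law equals $\mathcal N^s$ if and only if $T_n-\hat\kappa_n^s\to0$ in probability.*

*(iii) For every estimator $T_n$, regular or not, and every subconvex $\ell$,*
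$$\sup_{H\subset\mathbb R^p\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}E_{Q_{n,h}}\ell\big(T_n-\kappa_n(Q_{n,h})\big)\ge\int\ell\,d\mathcal N^s.$$
*If $\ell$ is bounded and continuous, equality holds for $T_n=\hat\kappa_n^s$.*

The bound concerns the parameter at the given threshold and block length, in a nonparametric model. Additional knowledge defines a smaller model, in which the bound may be lower. For example, Drees et al. (2021) exploit identities implied by regular variation, which can reduce the variance. By part (ii), an estimator achieving such a reduction cannot be regular for $\kappa_n$.

### 2.1. Consequences for disjoint blocks statistics

Select some coordinates of $f_n$, for instance the numerator of a ratio. Define $\hat\mu_n^d$ as
$$\frac n{\lfloor n/s_n\rfloor}\sum_{i=0}^{\lfloor n/s_n\rfloor-1}f_n(Y_{n,is_n+1})$$
in the selected coordinates, and as $\hat\mu_n^s$ in the others. Let $S_{n,j}^d$ arise from $S_{n,j}$ by multiplying the selected coordinates of $\zeta_{n,t}$ by $s_n1_{\{t\equiv1\bmod s_n\}}$. We impose the usual conditions for asymptotic normality.

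**(Cd)** $r_n/s_n\in\mathbb N$, $m_n\mathrm{Cov}(S^d_{n,r_n})\to\Sigma^d$ and, for all $x>0$,
$$m_nE\big[|S^d_{n,r_n}|^21_{\{|S^d_{n,r_n}|>x\}}\big]+m_nE|S^d_{n,r_n}-S^d_{n,r_n-l_n}|^2+\max_{j\le r_n}E|S^d_{n,j}|^2\to0.$$

**Theorem 2.4.** *Under (Cd) and the conditions of Theorem 2.3,*
$$\Sigma^d-\Sigma=\lim_{n\to\infty}m_n\mathrm{Cov}(S^d_{n,r_n}-S_{n,r_n}),$$
*and $\varphi_n(\hat\mu_n^d)$ is regular with $\nu=\mathcal N(0,D(\Sigma^d-\Sigma)D^\top)$.*

Under these conditions, the variance inequalities of DN are therefore special cases of Theorem 2.3. For ratios, their Theorem 2.6 assumes that $g$ is bounded and of constant sign, together with a summability condition on the mixing coefficients. None of this is needed here.

The noise $\nu$ often vanishes. Let $\mathcal X$ contain a point 0. A *cluster functional* is a measurable function of vectors of arbitrary length which vanishes on null vectors and is unchanged when leading or trailing zeros are removed.

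**Proposition 2.5.** *In Theorem 2.4, let each selected coordinate be of the form $g/(s_n\sqrt{nv_n})$ with a bounded cluster functional $g$. If $s_nv_n\to0$ and $r_n\beta_{n,q_n}=o(s_n^2v_n)$ for some $q_n=o(s_n)$, then $\Sigma^d=\Sigma$. Hence the disjoint blocks estimator is efficient, too.*

For such functionals, the equality of variances found by Cissokho and Kulik (2021) thus requires neither regular variation nor continuity of $g$.

## 3. An information bound for the extremal index

Let $(X_t)_{t\in\mathbb Z}$ be a real-valued stationary series with extremal index $\theta>0$. Put $X_{n,t}:=X_t/u_n$ and, in this section, $v_n:=P\{X_1>u_n\}$. We adopt the conditions of DN, Section 3.

**(θ1)** $s_n\to\infty$, $nv_n\to\infty$, $s_n=o(r_n)$, $r_nv_n\to0$, $r_n=o(\sqrt{nv_n})$ and $m_n\beta_{n,s_n-1}\to0$.

**(θ2)** $(r_nv_n)^{-1}E\big[(\sum_{t=1}^{r_n}1_{\{X_t>u_n\}})^2\big]\to c<\infty$.

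**(θP)** There are bounds $e_n(j)\ge P(X_j>u_n\mid X_0>u_n)$ with $\lim_n\sum_{j=1}^{r_n}e_n(j)=\sum_{j\ge1}\lim_ne_n(j)<\infty$.

On blocks of length $s_n$, define
$$g_1(x):=1_{\{\max_ix_i>1\}},\qquad g_2(x):=1_{\{x_1>1\}},\qquad g_3(x):=1_{\{x_1>1\ge\max_{i\ge2}x_i\}}.$$
With sums over $1\le t\le n-s_n+1$ and $0\le i<\lfloor n/s_n\rfloor$, the sliding blocks, disjoint blocks and runs estimators are
$$\hat\theta_n^s:=\frac{\sum_tg_1(Y_{n,t})}{s_n\sum_tg_2(Y_{n,t})},\qquad\hat\theta_n^d:=\frac{\sum_ig_1(Y_{n,is_n+1})}{\sum_tg_2(Y_{n,t})},\qquad\hat\theta_n^r:=\frac{\sum_tg_3(Y_{n,t})}{\sum_tg_2(Y_{n,t})}.$$
The extremal index at the level $u_n$ is
$$\theta_n(Q):=\frac{E_Qg_1(Y_{n,1})}{s_nE_Qg_2(Y_{n,1})},$$
and its runs analog is $\theta_n^r:=Eg_3(Y_{n,1})/v_n$. Theorem 3.1 of DN states that all three estimators have the limit law $\mathcal N(0,\theta(\theta c-1))$ if $\theta_n(P_n)$ and $\theta_n^r$ equal $\theta+o((nv_n)^{-1/2})$. We show that this law is optimal.

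**Theorem 3.1.** *Under (θ1), (θ2) and (θP), Theorem 2.3 applies to $\kappa_n=\sqrt{nv_n}\,\theta_n$, with $\hat\kappa_n^s=\sqrt{nv_n}\,\hat\theta_n^s$ and $\mathcal N^s=\mathcal N(0,\theta(\theta c-1))$. In particular, every estimator $T_n$ satisfies*
$$\sup_{H\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\ nv_nE_{Q_{n,h}}\big(T_n-\theta_n(Q_{n,h})\big)^2\ge\theta(\theta c-1).$$
*Moreover, $\hat\theta_n^d-\hat\theta_n^s=o_P((nv_n)^{-1/2})$, so that $\hat\theta_n^d$ is regular and efficient. The same holds for $\hat\theta_n^r$ if $\theta_n^r-\theta_n(P_n)=o((nv_n)^{-1/2})$.*

## Appendix A. Stationary perturbations of a mixing sequence

We first tilt the law along a stationary random grid, which yields an almost stationary measure. We then remove the defect by a small correction. Tilts by factors $1+\psi$ are standard for independent data, and the grid is a marker construction of the kind used in ergodic theory. The passage from matching marginals to stationarity is also well known; see, e.g., Chazottes et al. (2012).

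Assume the conditions of Theorem 2.2 and fix $h\ne0$. We mostly drop the index $n$ and take $n$ large; for the remaining $n$, put $Q_{n,h}:=P_n$. Write $\beta:=\beta_{n,l-s}$ and $X_I:=(X_{n,t})_{t\in I}$. Constants $C$ may depend on $h$, but not on $n$, the index sets or the realization of the grid.

**Auxiliary sequences.** By (L), there is a sequence $\eta\to0$ such that
$$\lambda:=\max_{j\le r}mE[|S_j|^21_{\{|S_j|>\eta\}}]\to0.$$
Let $\delta$ be the maximum in (C). Choose integers $J\to\infty$ so slowly that
$$J^3(\delta+\lambda+\eta+l/r+m\beta)\to0.\tag{A.1}$$
Put $d:=\lfloor r/J^3\rfloor$ and $k:=n/d\sim J^3m$. Then $l=o(d)$, $k\beta\to0$ and
$$\max_{j\le d}|k\,\mathrm{Cov}(S_j)-(j/d)\Sigma|\to0,\qquad kE[|S_{d-l}|^21_{\{|S_{d-l}|>\eta\}}]\to0.\tag{A.2}$$
Finally, choose $M\to\infty$ with $M^2k\beta\to0$. Under (2.1) we also require $J^3m^3\beta\to0$, and then choose $M$ such that in addition $M/m\to\infty$.

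**The grid.** Independently of each other and of the time series, let the integers be *seeds* with probability $\pi:=1/(Jd)$. Let $\mathcal T$ be the set of all $t$ for which the last seed at or before $t+d-1$ is one of
$$t,\ t-d,\ \dots,\ t-(J^2-1)d.$$
This random set is stationary, and the event $\{t\in\mathcal T\}$ depends only on the seeds in $[t-(J^2-1)d,\,t+d-1]$. Two points $t<t'<t+d$ of $\mathcal T$ would belong to the same seed and hence be congruent modulo $d$, which is impossible. So the points of $\mathcal T$ are at least $d$ apart. Moreover,
$$d\,P\{t\in\mathcal T\}=\frac1J\sum_{j=1}^{J^2}(1-\pi)^{jd-1}\to1.\tag{A.3}$$

**The tilt.** Put
$$V_t:=\sum_{i=t}^{t+d-l-1}\zeta_i,\qquad\psi_t:=h^\top\big(V_t1_{\{|V_t|\le\eta\}}-E[V_t1_{\{|V_t|\le\eta\}}]\big).$$
Then $|\psi_t|\le2|h|\eta\le1/2$, and $kE\psi_t^2\to h^\top\Sigma h$ by (A.2). For $I=[a,b]\subset[1,2n]$, the set $\mathcal T(I):=\mathcal T\cap(a-d,b+l)$ has at most $3k$ points. Define
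$$F_I:=\prod_{t\in\mathcal T(I)}(1+\psi_t),\qquad R_I(B):=E\big[(F_I\wedge M)1_{\{X_I\in B\}}\big].$$
By stationarity, the measure $R_I$ depends only on the length of $I$. Write $F:=F_{[1,2n]}$ and $R:=R_{[1,2n]}$, and let $R|_I$ be the marginal of $R$ on the coordinates in $I$.

**Lemma A.1.** *(i) Uniformly over intervals $I\subset[1,2n]$ and $x>0$,*
$$E[(F_I\wedge M)^21_{\{F_I>x\}}]\le C/x^2+o(1).$$
*(ii) Uniformly over sets $A\subset[1,2n]$ which meet each cell $(jd,(j+1)d]$ in at most three intervals,*
$$E\Big[\Big(\Big|\sum_{t\in A}\zeta_t\Big|\wedge M\Big)^2\Big]\le C\,\frac{\#A}n+o(1).$$

**Lemma A.2.** *$Z_n\xrightarrow{w}\mathcal N(0,\Sigma)$ and $\log F_{[1,n]}=h^\top Z_n-\frac12h^\top\Sigma h+o_P(1)$.*

**Lemma A.3.** *For every interval $I\subset[1,2n]$,*
$$|R_I(\mathcal X^I)-1|\le C/M,\qquad\|R|_I-R_I\|\le C/M.$$
*If at least $L:=(J^2+2)d$ indices lie between two intervals $I,I'\subset[1,2n]$, then*
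$$\|R|_{I\cup I'}-R_I\otimes R_{I'}\|\le C/M.$$

**The correction.** Write the points of $\mathcal X^{2n}$ as pairs $(w,w')$ with $w,w'\in\mathcal X^n$. If the first alternative of (R) holds, put
$$\Gamma:=\{|Z_n(w)|\le M,\ |Z_n(w')|\le M\},\qquad\varepsilon:=1/M.$$
Otherwise, also require in $\Gamma$ that the first $s$ and the last $s$ entries of both $w$ and $w'$ lie in $\mathcal X_n$, and put $\varepsilon:=1/M+P\{Y_1\notin\mathcal X_n^s\}^{1/2}$.

Let $\bar R:=R(\cdot\cap\Gamma)/R(\Gamma)$. Denote the laws of $w$ and $w'$ under $\bar R$ by $\bar R_1$ and $\bar R_2$, and put $\alpha:=\|\bar R_1-\bar R_2\|$. Define
$$\tilde R:=\frac1{1+\alpha}\Big(\bar R+\frac1\alpha(\bar R_2-\bar R_1)^+\otimes(\bar R_1-\bar R_2)^+\Big),$$
omitting the second term if $\alpha=0$. Both positive parts have mass $\alpha$. Hence $\tilde R$ is a probability measure under which $w$ and $w'$ have the same law $(\bar R_1\vee\bar R_2)/(1+\alpha)$. Finally, set
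$$Q_{n,h}:=\frac1n\sum_{u=0}^{n-1}\tilde R|_{[u+1,u+n]}.\tag{A.4}$$
The laws of the first and the last $n-1$ coordinates under $Q_{n,h}$ differ by
$$n^{-1}\big(\tilde R|_{[1,n-1]}-\tilde R|_{[n+1,2n-1]}\big)=0.$$
Thus $Q_{n,h}$ is stationary.

## Appendix B. Proofs

Call random elements *separated* if they are functions of the time series on disjoint intervals, with at least $l-s$ indices between any two of these. We use three known results.

* **Decoupling** (Eberlein, 1984, Lemma 2). The joint law of $N$ separated elements is within $\|\cdot\|$-distance $N\beta$ of the product of their laws.
* **Le Cam's lemmas** (van der Vaart and Wellner, 1996, Section 3.10). Suppose Theorem 2.2(i) holds and $(U_n,Z_n)\xrightarrow{w}(U,Z)$ under $P_n$, with $Z\sim\mathcal N(0,\Sigma)$. Then $Q_{n,h}$ is contiguous to $P_n$, and $E_{Q_{n,h}}\chi(U_n)\to E[\chi(U)e^{h^\top Z-h^\top\Sigma h/2}]$ for bounded continuous $\chi$.
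* **Minimax theorem** (ibid., Theorem 3.11.5). Let $h$ range over a Euclidean space. Suppose the log likelihood ratios are $\Delta_{n,h}-\langle h,h\rangle/2$, where the $\Delta_{n,h}$ are jointly asymptotically centered normal with covariances $\langle h,h'\rangle$. If $\kappa_n(Q_{n,h})-\kappa_n(P_n)\to\dot\kappa h$ for a linear map $\dot\kappa$, then the inequality in Theorem 2.3(iii) holds with the law $\mathcal N(0,\dot\kappa\dot\kappa^*)$.

### B.1. Proofs of Appendix A

*Proof of Lemma A.1.* (i) Condition on $\mathcal T$. A product $F^*$ of at most $3k$ independent copies of $1+\psi_t$ satisfies
$$EF^*=1,\qquad E(F^*)^4\le(1+9E\psi_t^2)^{3k}\le C.\tag{B.1}$$
The factors of $F_I$ are separated. Decoupling them changes the expectation in (i) by at most $3M^2k\beta\to0$, and (B.1) gives the claim.

(ii) The sum over the part $A_j$ of $A$ in the $j$th cell is centered. By (A.2), its second moment is at most $C\#A_j/n+o(1/k)$. There are at most $3k$ cells. The sums with even $j$ are separated, and so are those with odd $j$. Now use
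$$(|x+y|\wedge M)^2\le2(|x|\wedge M)^2+2(|y|\wedge M)^2$$
and decouple each of the two groups, at a cost of at most $CM^2k\beta$. ∎

*Proof of Lemma A.2.* Let $N:=\#\mathcal T([1,n])$. We have $N\le k+3$, and $EN\sim k$ by (A.3). Hence $E|N/k-1|\to0$. All sums below extend over $\mathcal T([1,n])$.

Given $\mathcal T$, the $V_t$ are separated. They may therefore be treated as independent in the following three statements:
$$\sum V_t\xrightarrow{w}\mathcal N(0,\Sigma),\qquad\sum(\psi_t-h^\top V_t)\xrightarrow{P}0,\qquad\sum\psi_t^2\xrightarrow{P}h^\top\Sigma h.$$
The first follows from (A.2) and the Lindeberg–Feller theorem, and the second from (A.2) and Chebyshev's inequality. The third sum has conditional mean $NE\psi_t^2$ and conditional variance at most $C\eta^2$. Since $\log(1+x)=x-x^2/2+O(|x|^3)$ and $|\psi_t|\le C\eta$, it remains to show that $Z_n-\sum V_t\to0$ in probability.

At most three of the index sets $[t,t+d-l-1]$ are not contained in $[1,n-s+1]$. The corresponding $V_t$ are negligible because $E|V_t|^2=O(1/k)$. The other index sets cover $[1,n-s+1]$ up to a set $A$ with
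$$\#A\le n-(N-3)(d-l),$$
so that $E\#A=o(n)$. Each cell meets at most two of these index sets, and hence meets $A$ in at most three intervals. Lemma A.1(ii), applied conditionally on $\mathcal T$, concludes the proof. ∎

*Proof of Lemma A.3.* Note that $Mk\beta=o(1/M)$. The bound on the total mass follows from decoupling, (B.1) and $(x-M)^+\le x^2/M$.

We next prove the last assertion. Condition on $\mathcal T$ and write $F=F_IF_{I'}G$, where $G$ is the product of the remaining factors. If $I=[a,b]$, a grid point outside $\mathcal T(I)$ satisfies $t\le a-d$ or $t\ge b+l$, and $\psi_t$ depends only on $X_{[t,t+d-l+s-2]}$. Hence $(X_I,F_I)$, $(X_{I'},F_{I'})$ and the individual factors of $G$ are separated. Let $E^\circ$ refer to the product of their laws. For any event $B$ determined by $(X_I,X_{I'})$, passing to $E^\circ$ changes the expectation of $(F\wedge M)1_B$ by at most $CMk\beta$.

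Since $E^\circ G=1$, we have
$$E^\circ[(F_I\wedge M)(F_{I'}\wedge M)G1_B]=(R_I^{\mathcal T}\otimes R_{I'}^{\mathcal T})(B),$$
where $R_I^{\mathcal T}$ is the conditional version of $R_I$. This differs from $E^\circ[(F\wedge M)1_B]$ by at most $E^\circ\Delta(F_I,F_{I'},G)$, where
$$\Delta(x,y,z):=|(xyz)\wedge M-(x\wedge M)(y\wedge M)z|.$$

The function $x\mapsto E^\circ\Delta(x,F_{I'},G)$ is bounded by $3M$, because $E^\circ(F_{I'}\wedge M)\le1+3Mk\beta\le2$. So we may decouple the factors of $F_I$ at a cost of $CMk\beta$, and then those of $F_{I'}$ in the same way. Now all factors are independent. Both terms in the definition of $\Delta$ are at most $xyz$, whence
$$\Delta(x,y,z)\le(xyz-M)^++(x-M)^+yz+x(y-M)^+z.$$
By (B.1), the expectation of the right-hand side is at most $C/M$.

By the choice of $L$, the sets $\mathcal T(I)$ and $\mathcal T(I')$ depend on disjoint sets of seeds. Averaging $R_I^{\mathcal T}\otimes R_{I'}^{\mathcal T}$ over $\mathcal T$ therefore gives $R_I\otimes R_{I'}$, which proves the last assertion. The same argument without $I'$, that is with $F_{I'}=1$, bounds $\|R|_I-R_I\|$. ∎

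### B.2. Proofs of Section 2

*Proof of Lemma 2.1.* Since $|S_j|\le A_n+EA_n$ and $EA_n\to0$, condition (L) holds. Splitting $A_n$ into stretches of length $j$ gives
$$\lfloor r/j\rfloor E\Big(\sum_{t\le j}|f_n(Y_t)|\Big)^2\le EA_n^2.$$
Hence
$$mE|S_j|^2\le Cj/r,\qquad j\le r.\tag{B.2}$$

Fix $K\in\mathbb N$, and let $q:=\lfloor r/K\rfloor$ and $i:=\lfloor j/q\rfloor$. Eventually $i\le K$, with equality for $j=r$. Write $S_j=U_1+\dots+U_i+W$, where $U_a:=S_{aq-l}-S_{(a-1)q}$. By (B.2),
$$(mE|W|^2)^{1/2}\le CK^{-1/2}+o(1).$$
The $U_a$ are separated. Truncating them at $|U_a|\le1$ and using (L), (B.2) and (MX), we get $m\mathrm{Cov}(U_a,U_b)\to0$ for $a\ne b$. Thus, uniformly in $j\le r$,
$$|m\mathrm{Cov}(S_j)-i\,m\mathrm{Cov}(U_1)|\le CK^{-1/2}+o(1),$$
with $C$ independent of $K$. Compare this with the case $j=r$, and use $|i/K-j/r|\le1/K+o(1)$. It follows that the maximum in (C) is at most $CK^{-1/2}+o(1)$. Now let $K\to\infty$. ∎

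*Proof of Theorem 2.2.* The convergence of $Z_n$ is part of Lemma A.2. Let $Q:=Q_{n,h}$ be defined by (A.4).

Lemma A.1(ii) gives $P\{|Z_n|>M\}\le C/M^2$. For any event $B$, we have $R(B)\le MP(B)$, and $R(B)\le CP(B)^{1/2}$ by Lemma A.1(i). Together these bounds yield $R(\Gamma^c)\le C\varepsilon$. By Lemma A.3, it follows that $\|\bar R-R\|\le C\varepsilon$, and that $\bar R_1$ and $\bar R_2$ are both within $C\varepsilon$ of $R_{[1,n]}$. Hence $\alpha\le C\varepsilon$. Applying Lemma A.3 to each term in (A.4), we obtain
$$\|\tilde R-R\|+\|Q-R_{[1,n]}\|+\|Q-R|_{[1,n]}\|\le C\varepsilon.\tag{B.3}$$

(i) Let $\Lambda:=\exp(h^\top Z_n-h^\top\Sigma h/2)$. By Lemma A.2, $(F_{[1,n]}\wedge M)-\Lambda\to0$ in probability. By Lemma A.1(i), this convergence holds in $L^1$ on $\{|Z_n|\le x\}$ for each $x$. The $P_n$-density of $R_{[1,n]}$ is $E[F_{[1,n]}\wedge M\mid X_{[1,n]}]$, which therefore equals $\Lambda+o_P(1)$. By (B.3), $dQ/dP_n$ differs from this density by $O(\varepsilon)$ in $L^1(P_n)$. As $\log\Lambda$ is tight, (i) follows.

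(ii) Let $W:=\sum_{t=n-s+2}^n\zeta_t$ be the sum over the blocks that meet both $w$ and $w'$. We claim that $|W|\le C$ holds $\tilde R$-almost surely. This is clear under the first alternative of (R).

Under the second alternative, $\tilde R$-almost surely $w$ ends and $w'$ begins with $s$ entries in $\mathcal X_n$. Hence $W=-(s-1)Ef_n(Y_1)$. The variable $S_{s-1}$ equals this constant with $P$-probability tending to 1, and it tends to 0 in probability by (C). This proves the claim.

The blocks within $w$ have bounded densities with respect to the original law of $Y_1$. So $\mu_n(Q)$ exists, and (A.4) gives
$$\mu_n(Q)-\mu_n(P_n)=\int(Z_n(w)+W)\,d\tilde R.$$
Since $W\to0$ in $P$-probability, (B.3) and $R(B)\le CP(B)^{1/2}$ show that $W\to0$ in $\tilde R$-probability. Thus $\int W\,d\tilde R\to0$.

By (i), Le Cam's lemmas and (B.3), the law of $Z_n(w)$ under $\tilde R$ converges to $\mathcal N(\Sigma h,\Sigma)$. It remains to check asymptotic uniform integrability. The law of $w$ under $\tilde R$ is at most $\bar R_1+\bar R_2$. By the definition of $\Gamma$ and the Cauchy–Schwarz inequality,
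$$\int|Z_n|1_{\{|Z_n|>x\}}\,d\bar R_1\le2\,E[(|Z_n|\wedge M)^2]^{1/2}\,E[(F\wedge M)^21_{\{|Z_n|>x\}}]^{1/2}.$$
By Lemma A.1, for every $y>0$ the right-hand side is at most
$$C\big(y^2P\{|Z_n|>x\}+y^{-2}+o(1)\big)^{1/2}.$$
The same bound holds for $\bar R_2$. It vanishes as $n\to\infty$, then $x\to\infty$, then $y\to\infty$. This proves (ii).

(iii) Put $l':=L+l$, which is $o(r)$ because $L\le3r/J$. Let $I$ and $I'$ be an initial and a final part of $[1,n]$ with at least $l'-s\ge L$ indices between them. Lemma A.3 and (B.3) give
$$\|Q|_{I\cup I'}-Q|_I\otimes Q|_{I'}\|\le C\varepsilon,$$
which is the mixing bound.

For $I=[1,2r]$, the product $F_I$ has at most $CJ^3$ factors. Hence $\sup|F_I-1|\le\exp(CJ^3\eta)-1\to0$ by (A.1). Since $\|Q|_I-R_I\|\le C\varepsilon$, the second assertion of (iii) follows.

Finally, under the additional assumptions of the theorem, $\varepsilon=1/M=o(1/m)$. ∎

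*Proof of Theorem 2.3.* By (F) and Theorem 2.2,
$$\hat\kappa_n^s-\kappa_n(P_n)=DZ_n+o_{P_n}(1),\qquad\kappa_n(Q_{n,h})-\kappa_n(P_n)\to D\Sigma h.\tag{B.4}$$
Under $Q_{n,h}$, the remainder is still negligible and $Z_n\xrightarrow{w}\mathcal N(\Sigma h,\Sigma)$. This gives (i).

For (ii) we use the characteristic function proof of Hájek's (1970) theorem, which goes back to Bickel. Let $(U,Z)$ be a subsequential weak limit of the tight sequence $(T_n-\kappa_n(P_n),Z_n)$. Regularity, (B.4) and Le Cam's lemmas yield
$$E\big[e^{ia^\top U+h^\top Z-h^\top\Sigma h/2}\big]=e^{ia^\top D\Sigma h}\,Ee^{ia^\top U}$$
for all real vectors $a$ and $h$. Both sides are entire functions of $h\in\mathbb C^p$. Substituting $h=i(b-D^\top a)$ gives
$$Ee^{ia^\top(U-DZ)+ib^\top Z}=\big(e^{a^\top D\Sigma D^\top a/2}Ee^{ia^\top U}\big)\,e^{-b^\top\Sigma b/2}.$$
So $U-DZ$ is independent of $Z$. Its law $\nu$ is determined by the law of $U$, and hence does not depend on the subsequence. Moreover, $\nu$ is the point mass at 0 exactly if $U\sim\mathcal N^s$. With (B.4), this proves (ii).

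For (iii), apply the minimax theorem on the range of $\Sigma$, with $\langle h,h'\rangle=h^\top\Sigma h'$ and $\dot\kappa h=D\Sigma h$. Then $\dot\kappa\dot\kappa^*=D\Sigma D^\top$. The statement on equality follows from (i). ∎

### B.3. Proofs of Subsection 2.1

*Proof of Theorem 2.4.* Fix a selected coordinate. For $0\le u<s$, let $U_u$ be that coordinate of $s\sum_{i=0}^{r/s-1}\zeta_{is+1+u}$. The corresponding coordinates of $S_r^d$ and $S_r$ are $U_0$ and $s^{-1}\sum_uU_u$.

By (C), $S_r$ and $S_{r+u}-S_u$ differ by $o(m^{-1/2})$ in $L^2$, uniformly in $u<s$. Since $mEU_u^2=O(1)$, stationarity gives
$$m\mathrm{Cov}(U_u,S_r)=m\mathrm{Cov}(U_u,S_{r+u}-S_u)+o(1)=m\mathrm{Cov}(U_0,S_r)+o(1).$$
Averaging over $u$ yields
$$m\mathrm{Cov}(S_r^d,S_r)\to\Sigma,\tag{B.5}$$
and hence the formula for $\Sigma^d-\Sigma$. From (Cd), the proof of (B.5) used only $r/s\in\mathbb N$ and $mE|S_r^d|^2=O(1)$.

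Now cut $[1,n-s+1]$ into stretches of length $r$ and a remainder, which is negligible by (C) and (Cd). The sums over the last $l$ indices of the stretches are separated and have second moments $o(1/m)$, so their total is negligible. The sums over the first $r-l$ indices are separated, too. By decoupling and the Lindeberg–Feller theorem, $(\hat\mu_n^d-\mu_n(P_n),Z_n)$ is asymptotically centered normal, with marginal covariances $\Sigma^d$ and $\Sigma$ and cross covariance $\Sigma$.

By Le Cam's lemmas, $\hat\mu_n^d-\mu_n(P_n)\xrightarrow{w}\mathcal N(\Sigma h,\Sigma^d)$ under $Q_{n,h}$. Regularity and the form of $\nu$ now follow from (F) and (B.4). ∎

*Proof of Proposition 2.5.* It suffices to show that $mE(U_0-U_u)^2\to0$ uniformly in $1\le u<s$. Write $Y_{is+1}=(A_i,B_i)$, where $A_i$ has length $u$. Then $Y_{is+1+u}=(B_i,A_{i+1})$.

The quantity $e(A,B):=g(A,B)-g(A)-g(B)$ is bounded and vanishes if $A$ or $B$ is null. Consider two adjacent parts of a block of length $s$. Treating the first $q_n$ entries of the second part separately, we see that both parts are non-null with probability at most
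$$q_nv_n+(sv_n)^2+\beta_{n,q_n}=o(sv_n).$$
With $K:=r/s$ and $e_i:=e(A_i,B_i)-e(B_i,A_{i+1})$, we have
$$\sqrt{nv_n}\,(U_0-U_u)=\sum_{i=0}^{K-1}e_i+g(A_0)-g(A_K).$$
For $|i-j|\ge3$, one has $|\mathrm{Cov}(e_i,e_j)|\le C\beta_{n,q_n}$. The right-hand side is centered, and its variance is therefore at most
$$o(Ksv_n)+CK^2\beta_{n,q_n}+Csv_n=o(rv_n).$$
Since $m/(nv_n)=1/(rv_n)$, the claim follows. ∎

### B.4. Proofs of Section 3

*Proof of Theorem 3.1.* Take
$$l:=2s-1,\qquad f_n:=(nv_n)^{-1/2}(g_1/s,\,g_2,\,g_3)^\top,\qquad\varphi_n(y):=\sqrt{nv_n}\,y_1/y_2.$$
Then (A), (MX) and $r\sup|f_n|\to0$ follow from (θ1). Under (θ1), (θ2) and (θP), DN establish the following facts (Appendix B.4, in particular Lemma B.5 and the proofs of Propositions B.2–B.4).

* One may assume that $r/s\in\mathbb N$.
* Both $\theta_n(P_n)$ and $\theta_n^r$ tend to $\theta$, and $mEA_n^2=O(1)$.
* The entries of $m\mathrm{Cov}(S_r)$ have the limits $\Sigma_{11}=\Sigma_{33}=\theta$, $\Sigma_{22}=c$ and $\Sigma_{12}=\Sigma_{23}=1$.
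* $(rv_n)^{-1}\mathrm{Var}\big(\sum_{i=0}^{r/s-1}g_1(Y_{is+1})\big)\to\theta$.

It remains to determine $\Sigma_{13}$. If $s\le j\le r$ and $g_3(Y_j)=1$, then $g_1(Y_t)=1$ for the $s$ indices $t\in[j-s+1,j]$. Hence
$$\frac1{rsv_n}\mathrm{Cov}\Big(\sum_{t=1}^rg_1(Y_t),\sum_{j=1}^rg_3(Y_j)\Big)\ge\frac{r-s+1}r\,\theta_n^r-rv_n\to\theta.$$
The Cauchy–Schwarz inequality gives the matching upper bound, so $\Sigma_{13}=\theta$. By Lemma 2.1, Theorem 2.3 applies with $D=(1,-\theta,0)$, and
$$D\Sigma D^\top=\theta-2\theta+\theta^2c=\theta(\theta c-1).$$

For the disjoint blocks estimator, select the first coordinate. By (B.5) and the last fact above, $mE|S_r^d-S_r|^2\to0$. Moreover, $\max_{j\le r}|S_j^d|\le2r\sup|f_n|\cdot C\to0$. At most two disjoint blocks start in $(r-l,r]$, and they contribute $O(s/r)$ to $mE|S_r^d-S_{r-l}^d|^2$. So (Cd) holds with $\Sigma^d=\Sigma$. Since
$$\sqrt{nv_n}\,\hat\theta_n^d=(1+O(s/n))\,\varphi_n(\hat\mu_n^d)$$
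and $\sqrt{nv_n}\,s/n\to0$, Theorem 2.4 gives the assertion on $\hat\theta_n^d$.

Finally, $\Sigma_{11}-2\Sigma_{13}+\Sigma_{33}=0$, so the first and third coordinates of $Z_n$ differ by $o_P(1)$. Therefore
$$\sqrt{nv_n}(\hat\theta_n^r-\theta_n^r)=(0,-\theta,1)Z_n+o_P(1)=DZ_n+o_P(1).$$
Comparison with (B.4) gives the assertion on $\hat\theta_n^r$. In both cases, regularity carries over from $\hat\theta_n^s$ by contiguity. ∎
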